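\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathbf{co}\text{-}\mathbf{NP}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Split}{Split}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Chip-firing on Eulerian and almost Eulerian digraphs]
{On the complexity of chip-firing on Eulerian and almost Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that chip-firing reachability and recurrence are \coNP-complete, as
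conjectured by Hujter, Kiss and T\'othm\'er\'esz. Both problems remain hard on
simple digraphs consisting of an undirected graph and one additional directed
edge. On Eulerian digraphs with multiple edges we go beyond reachability: we
compute the outcome of any bounded game, and decide the halting problem, in
quasi-polynomial time. We also reduce these two tasks to finding an approximate
fixed point of a map that is nonexpansive in the maximum norm. Granting the
recently announced polynomial algorithm for that problem, both are solvable in
polynomial time. In the other direction, simple stochastic games reduce to the
halting problem on undirected multigraphs.
\end{abstract}

\maketitle

\section{Introduction}

In the chip-firing game \cite{BLS,BL}, chips lie on the vertices of a digraph,
and a vertex that has enough of them may fire, passing one along each of its
out-edges. The reachability problem asks whether one given chip-distribution can
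be turned into another by such moves. Hujter, Kiss and T\'othm\'er\'esz
\cite{HKT} solved it in strongly polynomial time on Eulerian digraphs and placed
it in \coNP{} in general. They conjectured that it is \coNP-hard, and that the
same holds for deciding whether a distribution is recurrent. They also asked
whether the halting problem has a polynomial algorithm on Eulerian digraphs with
multiple edges.

We prove both conjectures, on digraphs that are as close to Eulerian as possible
(Theorem \ref{t:hard}). The hard instances are simple and planar, and they become
undirected graphs when one edge is deleted. So unless $\mathbf P=\NP$, the main
theorem of \cite{HKT} does not survive the addition of a single edge. Polynomial
solvability does extend in another direction, to a class that contains the
Eulerian digraphs and the strongly connected digraphs with a bounded number of
vertices (Theorem \ref{t:fpt}).

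For Eulerian digraphs we solve a more general problem. The algorithm of
\cite{HKT} tells whether a prescribed number of firings can be carried out at
every vertex. We compute where the game stops if it cannot, and this also decides
the halting problem. The key lemma says that a short game, played around an
arbitrary guess, corrects the coordinates in which the guess is worst. It yields
a quasi-polynomial algorithm (Theorem \ref{t:quasi}), through a recursion that
was devised for mean-payoff games \cite{O1,O2}. It also yields a polynomial
reduction to a fixed point problem in the maximum norm (Theorem \ref{t:fixed}).
A polynomial algorithm for that problem has been announced very recently, and
with it the answer to the halting question of \cite{HKT} is yes (Corollary
\ref{c:poly}). This corollary is the only result here that depends on the
announcement.

In Section \ref{s:open} we show that any polynomial algorithm for the halting
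problem on undirected multigraphs also solves simple stochastic games, and we
state two open problems.

\section{Preliminaries}

\subsection{Digraphs}

Digraphs may have multiple edges but no loops. Unless we say otherwise, they are
strongly connected and have $n=|V|\ge2$ vertices. We write $d(u,v)$ for the number
of edges from $u$ to $v$, and $d^+(v)$, $d^-(v)$ for the out-degree and the
in-degree. A digraph is \emph{Eulerian} if $d^+=d^-$, and \emph{simple} if all
$d(u,v)\le1$. An undirected edge stands for two opposite directed edges. Numbers
in the input, including multiplicities, are written in binary, and $N$ is the
length of the input.

Inequalities, products, quotients and integer parts of vectors are taken
coordinatewise. A scalar added to a vector is added to every coordinate, and
$\|\cdot\|$ is the maximum norm. For $S\subseteq V$ we put
$a(S)=\sum_{v\in S}a(v)$.

The \emph{Laplacian} $L$ is given by
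\[
(Lu)(v)=\sum_{w}d(w,v)u(w)-d^+(v)u(v).
\]
Its kernel is spanned by a positive integer vector $p$ with coprime entries
\cite{BL}, which can be computed in polynomial time. Put $\per(G)=p(V)$. If $G$
is Eulerian, then $p=\one$ and $\per(G)=n$.

\subsection{Chip-firing}

Fix a \emph{distribution} $x\in\Z_+^V$. Firing $v$ adds $L\one_v$ to the current
distribution, and is \emph{legal} if $v$ holds at least $d^+(v)$ chips. We write
$x\leadsto y$ if a sequence of legal firings leads from $x$ to $y$. We call $x$
\emph{recurrent} if a non-empty such sequence leads back to $x$, and
\emph{terminating} if there is no infinite legal sequence from $x$. The
\emph{halting problem} asks whether $x$ is terminating.

We will keep track of firings rather than chips. Call $v$ \emph{active at}
$u\in\Z^V$ if $(x+Lu)(v)\ge d^+(v)$. Here $x+Lu$ may have negative entries. Two
properties are immediate.
\begin{itemize}
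\item[(A1)] If $v$ is active at $u$, $u\le u'$ and $u(v)=u'(v)$, then $v$ is
active at $u'$.
\item[(A2)] The same vertices are active at $u$ and at $u+p$.
\end{itemize}
For integer vectors $A\le B$, the \emph{$(A,B)$-game} starts at $u=A$. A move
increases $u(v)$ by one, for an active vertex $v$ with $u(v)<B(v)$. The
$(\zero,b)$-game is the usual \emph{bounded game} with bound $b$. A vector
$Y\in\Z^V$ is \emph{$B$-blocking} if every $v$ with $Y(v)<B(v)$ is inactive at
$Y$.

The next two lemmas are standard; see \cite{BL,FLP,FL}. The first is known as the
least action principle.

\begin{lemma}\label{l:least}
All maximal $(A,B)$-games end at the same vector $\Gamma(A,B)$, which is the least
$B$-blocking vector $Y\ge A$. The map $\Gamma$ is monotone in both arguments, and
$\Gamma(A+p,B+p)=\Gamma(A,B)+p$.
\end{lemma}

\begin{proof}
Let $Y\ge A$ be $B$-blocking. If $u\le Y$ and $u(v)=Y(v)<B(v)$, then $v$ is
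inactive at $u$ by (A1). So the game stays below $Y$. The last vector of a maximal
game is itself $B$-blocking, which proves the first claim. If $A\le A'$ and
$B\le B'$, then $\Gamma(A',B')$ is $B$-blocking and at least $A$, which gives
monotonicity. The last claim follows from (A2).
\end{proof}

\begin{lemma}\label{l:halt}
The distribution $x$ is terminating if and only if there is a $u\in\Z^V$ at which
no vertex is active. In this case the firing vector $U$ of a maximal legal game
satisfies $U\not\ge p$ and $U<b_0$, where $b_0=(\max d^+)^{n-1}\max p$.
\end{lemma}

\begin{proof}
If $x$ is terminating, take $u=U$. Conversely, by (A2) we may assume $u\ge\zero$.
As $u$ is $B$-blocking for every $B$, all legal games stay below $u$. If
$U\ge p$, this applies to $u=U-p$ and gives $U\le U-p$, which is absurd.

If there is an edge from $w$ to $v$, then the inactivity of $v$ at $U$ gives
$U(w)+1\le d^+(v)(U(v)+1)$. Apply this along a path from any vertex to a vertex
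$v$ with $U(v)+1\le p(v)$ to get $U<b_0$.
\end{proof}

\subsection{The reachability and halting problems}\label{s:known}

All three problems are questions about $\Gamma$. By Lemma \ref{l:halt}, $x$ is
terminating if and only if no vertex is active at $\Gamma(\zero,b_0\one)$. For the
other two we use the following.

\begin{prop}[\cite{BL,HKT}]\label{p:known}
There is at most one $f\in\Z_+^V$ with $y=x+Lf$ and $f\not\ge p$. One can find it,
or decide that it does not exist, in polynomial time. We have $x\leadsto y$ if and
only if $f$ exists and $\Gamma(\zero,f)=f$. The distribution $x$ is recurrent if
and only if $\Gamma(\zero,p)=p$.
\end{prop}

Let us recall what else is known. T\'othm\'er\'esz showed that reachability can be
decided in time polynomial in $N$ and $\per(G)$, and that it has no polynomial
algorithm on general multigraphs unless $\NP=\coNP$; see \cite{T}. That argument
does not give \coNP-hardness. The same paper lists the computation of the end of a
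bounded game on an Eulerian digraph as open.

The halting problem is polynomial on simple Eulerian digraphs \cite{BL}. It is
\NP-complete on multigraphs by Farrell and Levine \cite{FL}, and on simple
digraphs by Best, Devillers, Jan\v car and O\v s\v t\'adal \cite{BDJO}.

\section{Bounded games on Eulerian digraphs}

In this section we compute $U=\Gamma(\zero,b)$ for a given $b\in\Z_+^V$. The
arguments work on every strongly connected digraph, at the cost of a factor
$\per(G)$. We put $\xi=U/p$, so that $\xi=U$ in the Eulerian case.

Let $[a]=\max(\zero,\min(a,b))$. For a guess $z\in\Z^V$ and an integer $K\ge1$,
define
\[
W_K(z)=\Gamma\bigl([(z-K)p],\,[(z+K)p]\bigr)\big/p .
\]
This vector is found by playing at most $2K\per(G)$ moves. The starting point of
this short game need not be reachable from $\zero$. Even so, the game carries
information about $\xi$.

\begin{lemma}\label{l:window}
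Let $c\ge0$ be an integer.
\begin{itemize}
\item[(a)] If $\xi-z\le K+c$, then $W_K(z)\ge\xi-c$.
\item[(b)] If $z-\xi\le K+c$, then $W_K(z)\le\xi+c$.
\end{itemize}
In particular, $W_K(z)=\xi$ whenever $\|\xi-z\|\le K$.
\end{lemma}

\begin{proof}
Let $A=[(z-K)p]$, $B=[(z+K)p]$ and $Y=\Gamma(A,B)$.

(a) The vector $U-cp$ is at most $b$ and at most $(z+K)p$, hence at most $B$. So
$Y(v)+cp(v)<U(v)$ implies $Y(v)<B(v)$. Then $v$ is inactive at $Y$, and by (A2)
also at $Y+cp$. Thus $Y+cp$ is nonnegative and $U$-blocking. Since
$\Gamma(\zero,U)=U$, Lemma \ref{l:least} gives $U\le Y+cp$.

(b) The vector $U+cp$ is nonnegative and at least $(z-K)p$, hence at least $A$. If
$U(v)+cp(v)<B(v)$, then $U(v)<b(v)$, so $v$ is inactive at $U$ and at $U+cp$. Thus
$U+cp$ is $B$-blocking, and $Y\le U+cp$.
\end{proof}

\subsection{A reduction to a fixed point problem}

A map $F$ is \emph{nonexpansive} if $\|F(z)-F(z')\|\le\|z-z'\|$ for all $z,z'$. A
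bounded game may have many blocking vectors, and we need the least one. The point
of the next theorem is that \emph{every} approximate fixed point leads to it.

\begin{thm}\label{t:fixed}
Let $R=1+\max b$. There is a nonexpansive map $F\colon[0,R]^V\to[0,R]^V$ such that
\[
\|F(z)-z\|\le1\quad\Longrightarrow\quad U=p\,W_3(\lfloor z\rfloor).
\]
It can be evaluated exactly at a rational point in time $\per(G)$ times a
polynomial in $N$ and the length of the point.
\end{thm}

\begin{proof}
For $z\in\mathbb R^V$, let $F$ be the Lov\'asz extension of $W_3$:
\[
F(z)=\int_0^1W_3(\lfloor z+t\rfloor)\,dt .
\]
Its values lie in $[0,R]^V$. The integrand is a step function with at most $n+1$
steps, which gives the bound on the evaluation time.

By Lemma \ref{l:least}, $W_3$ is monotone, and hence so is $F$. As
$[a+p]\le[a]+p$, the same lemma gives $W_3(w+1)\le W_3(w)+1$. Therefore, for real
$c\ge0$,
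\[
F(z+c)-F(z)=\int_0^c\bigl(W_3(\lfloor z+t\rfloor+1)-W_3(\lfloor z+t\rfloor)\bigr)\,dt\le c .
\]
With $c=\|z-z'\|$ we get $F(z')\le F(z+c)\le F(z)+c$. By symmetry, $F$ is
nonexpansive.

Suppose that $g=\max(\xi-z)$ is at least $2$ and is attained at $v$. Put
$c=\lceil g\rceil-2$. For $0\le t<1$, the vector $w=\lfloor z+t\rfloor$ has
$\|w-z\|<1$, so $\xi-w\le3+c$. By Lemma \ref{l:window}(a),
\[
W_3(w)(v)\ge\xi(v)-c=z(v)+g-c>z(v)+1 .
\]
Hence $F(z)(v)>z(v)+1$. In the same way, if $\max(z-\xi)\ge2$, then part (b) gives
$F(z)(v)<z(v)-1$ for some $v$.

So $\|F(z)-z\|\le1$ forces $\|\xi-z\|<2$. Then $\|\xi-\lfloor z\rfloor\|<3$, and
$W_3(\lfloor z\rfloor)=\xi$ by Lemma \ref{l:window}.
\end{proof}

Consider the following statement.
\begin{itemize}
\item[(FP)] There is an algorithm that, given $\varepsilon>0$ and an evaluation
oracle for a nonexpansive map $F\colon[0,1]^n\to[0,1]^n$, finds a point $a$ with
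$\|F(a)-a\|\le\varepsilon$. For maps that can be evaluated in polynomial time, it
runs in time polynomial in $n$, $\log(1/\varepsilon)$ and the size of the map.
\end{itemize}
Fan and Kim \cite{FK} prove the analogue of (FP) for each fixed $\ell_q$ norm with
$q<\infty$. The maximum-norm case has been announced very recently; see \cite{HM}
and the discussion in \cite{FK}. We know of that result only through citations, so
we keep the dependence on it explicit.

\begin{cor}\label{c:poly}
Assume \textup{(FP)}. Then $\Gamma(\zero,b)$ can be computed in time polynomial in
$N$ and $\per(G)$. In particular, the halting problem for Eulerian digraphs with
multiple edges is in $\mathbf P$.
\end{cor}

\begin{proof}
Apply (FP) to $a\mapsto F(Ra)/R$ with $\varepsilon=1/R$, and use Theorem
\ref{t:fixed}. For the halting problem take $b=b_0\one$, which has polynomial
length.
\end{proof}

\subsection{A quasi-polynomial algorithm}

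The following bound does not use (FP).

\begin{thm}\label{t:quasi}
One can compute $\Gamma(\zero,b)$, and decide the halting problem, in time
$\per(G)\,N^{O(\log n)}$. On Eulerian digraphs with multiple edges this is
$N^{O(\log n)}$.
\end{thm}

The idea is to improve a guess $z$ in large steps. For this we must separate the
coordinates where $z$ is much too low from those where it is much too high. Lemma
\ref{l:window} does so on a constant scale, and a recursion carries it to all
scales.

\begin{remark}
The recursion, with its two passes and its reweighting, is due to OpenAI
\cite{O1,O2}. It is formulated there for game operators, so we prove the version
we need. The new ingredient is Lemma \ref{l:window}, which makes the method apply
to chip-firing. See \cite{SF} for a quasi-polynomial algorithm for general
contractions in the maximum norm.
\end{remark}

For $z\in\Z^V$ and each choice of sign, put
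\begin{gather*}
g^\pm(z)=\max\bigl(\pm(\xi-z)\bigr),\qquad
\delta^\pm_z=g^\pm(z)\mp(\xi-z)\ge\zero,\\
T^\pm(z,\rho)=\{v:\delta^\pm_z(v)\le\rho\}.
\end{gather*}
These occur only in the analysis. The procedure $\Split(z,r,\alpha,\beta)$ takes a
power of two $r\ge1$ and positive rational weights $\alpha,\beta$ on $V$, and
returns a subset of $V$.
\begin{enumerate}
\item If $\alpha(v)\beta(v)>1$ for all $v$, return $\{v:\alpha(v)\le1\}$.
\item If $r<64$, return $\{v:W_{r+1}(z)(v)>z(v)\}$. Otherwise put $s=r/64$.
\item Start with $w=z$. Compute $S=\Split(w,s,\frac54\alpha,\beta)$, and decrease
$w(v)$ by $s$ for all $v\notin S$ with $w(v)>z(v)-3r$. Repeat until there is no
such $v$. Call the final vector $z_1$.
\item Start with $w=z_1$. Compute $S=\Split(w,s,\alpha,\frac54\beta)$, and increase
$w(v)$ by $s$ for all $v\in S$ with $w(v)<z_1(v)+6r$. Repeat until there is no such
$v$. Call the final vector $z_2$.
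\item Compute $Q=\Split(z_2,r/2,\alpha,\beta)$. Let $(\alpha',\beta')$ be
$(\alpha/2,3\beta)$ on $Q$ and $(3\alpha,\beta/2)$ outside $Q$.
\item Compute $P'=\Split(z,r,\alpha',\beta')$. Add to it all $v$ with
$(z-z_1)(v)\le r$, then remove all $v$ with $(z_2-z_1)(v)\le r$. Return the
resulting set.
\end{enumerate}

A call makes $O(n)$ subcalls, since each coordinate moves at most $192$ times in
Step 3 and at most $384$ times in Step 4. The subcall in Step 5 halves $r$ and
keeps the weights. Every other subcall multiplies all products $\alpha(v)\beta(v)$
by at least $5/4$ and does not increase $r$. So the recursion is finite.

Say that a call is \emph{$+$good} if $g^+(z)\ge20r$ and $\alpha(T^+(z,20r))\le1$.
It is \emph{$-$good} if $g^-(z)\ge20r$ and $\beta(T^-(z,20r))\le1$.

\begin{lemma}\label{l:split}
The output of a $+$good call contains $T^+(z,r)$. The output of a $-$good call is
disjoint from $T^-(z,r)$.
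\end{lemma}

\begin{proof}
Suppose that the call ends in Step 1. If it is $+$good, then $\alpha\le1$ on
$T^+(z,r)$. If it is $-$good, then $\beta\le1$, and hence $\alpha>1$, on
$T^-(z,r)$.

Suppose that a $+$good call ends in Step 2. Apply Lemma \ref{l:window}(a) with
$c=\lceil g^+(z)\rceil-r-1\ge0$. For $v\in T^+(z,r)$ it gives
$W_{r+1}(z)(v)\ge z(v)+g^+(z)-r-c>z(v)$. For a $-$good call, part (b) gives
$W_{r+1}(z)(v)<z(v)$ on $T^-(z,r)$ in the same way.

In the remaining case, assume the lemma for the subcalls. Every vector $w$ in
Steps 3--5 has $-3r\le w-z\le6r$. Hence $|g^\pm(w)-g^\pm(z)|\le6r$ and
$\|\delta^\pm_w-\delta^\pm_z\|\le9r$. So if the call is $\pm$good and $r'\le r/2$,
then
\begin{equation}\label{e:inherit}
g^\pm(w)\ge20r'\qquad\text{and}\qquad T^\pm(w,20r')\subseteq T^\pm(z,20r).
\end{equation}
In particular, a subcall in Steps 3--5 that keeps the corresponding weight is again
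$\pm$good. We claim the following.
\begin{itemize}
\item[(i)] If the call is $-$good, then $\delta^-_{z_1}=\delta^-_z-3r+(z-z_1)$.
\item[(ii)] If it is $+$good, then $z-z_1\le\delta^+_z$ or
$\alpha(T^+(z_1,r/2))>4/5$.
\item[(iii)] If it is $+$good, then $\delta^+_{z_2}=\delta^+_{z_1}-6r+(z_2-z_1)$.
\item[(iv)] If it is $-$good, then $z_2-z_1\le\delta^-_{z_1}$ or
$\beta(T^-(z_2,r/2))>4/5$.
\end{itemize}

For (i), take $v$ with $\delta^-_{z_1}(v)=0$. It lies outside the last set $S$ of
Step 3, so $z_1(v)=z(v)-3r$. Hence $g^-(z_1)\le g^-(z)-3r$. Equality holds because
$z_1\ge z-3r$, and (i) follows.

For (ii), note that $g^+(w)$ never decreases in Step 3. If it stays constant, then
$\zero\le\delta^+_{z_1}=\delta^+_z-(z-z_1)$. Otherwise let $w$ be the vector just
before its last increase. Some $v\notin S$ has $\delta^+_w(v)<s$, so the subcall at
$w$ is not $+$good. By \eqref{e:inherit}, this means that
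$\alpha(T^+(w,20s))>4/5$. Since $z_1\le w$ and $g^+(z_1)\le g^+(w)+s$, we have
$\delta^+_{z_1}\le\delta^+_w+s$. As $21s\le r/2$, this proves (ii).

Claims (iii) and (iv) follow by the same two arguments, applied to Step 4 with the
signs exchanged.

Now let the call be $+$good, and let $v\in T^+(z,r)$. Then
$\delta^+_{z_1}(v)\le4r$, so (iii) gives $(z_2-z_1)(v)\ge2r$. Thus $v$ is not
removed in Step 6. In the first case of (ii), $v$ is added there. In the second
case $\alpha(T^+(z_2,r/2))>4/5$, because $\delta^+_{z_2}\le\delta^+_{z_1}$ by
(iii). The set $T^+(z_2,r/2)$ lies in $Q$, and by \eqref{e:inherit} it lies in
$T=T^+(z,20r)$. Therefore
\[
\alpha'(T)=3\alpha(T)-\tfrac52\alpha(T\cap Q)<3-2=1 .
\]
So the subcall in Step 6 is $+$good, and $v\in P'$.

Finally let the call be $-$good, and let $v\in T^-(z,r)$. By (i),
$(z-z_1)(v)\ge2r$ and $\delta^-_{z_1}(v)\le r$. Thus $v$ is not added in Step 6,
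and in the first case of (iv) it is removed. In the second case, $T^-(z_2,r/2)$ is
a subset of $T^-(z,20r)\setminus Q$ of $\beta$-weight more than $4/5$. As above,
the subcall in Step 6 is $-$good, so $v\notin P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quasi}]
Start with $z=\zero$ and the least power of two $r\ge\max(2,\max b)$. In one
\emph{round}, compute $P=\Split(z,r,\one/n,\one/n)$, then increase $z$ by $r/2$ on
$P$ and decrease it by $r/2$ elsewhere. Halve $r$ after every $42$ rounds. After
the rounds with $r=2$, output $p\,W_{42}(z)$.

We first prove correctness. If $g^\pm(z)\ge20r$, the call is $\pm$good. By Lemma
\ref{l:split}, $\pm(\xi-z)$ then drops by $r/2$ on $T^\pm(z,r)$, and elsewhere it
stays below $g^\pm(z)-r/2$. So in all cases a round replaces $g^\pm$ by at most
$\max(g^\pm-r/2,\,21r)$. Thus $42$ rounds turn $\|\xi-z\|\le42r$ into
$\|\xi-z\|\le21r$. At the end $\|\xi-z\|\le42$, and the output is $U$ by Lemma
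\ref{l:window}.

Now we count the calls made in one round. The products $\alpha(v)\beta(v)$ start at
$n^{-2}$. So a chain of nested subcalls has $O(\log n)$ members that come from
Steps 3, 4 and 6, with $O(n)$ choices for each. Before, between and after these
members there are runs of subcalls from Step 5, each of length at most $\log_2r$.
This gives $(n(1+\log_2r))^{O(\log n)}=N^{O(\log n)}$ calls. The recursion has
polynomial depth, so all numbers have polynomial length. Step 2 takes $O(\per(G))$
moves, and there are $O(N)$ rounds. For the halting problem take $b=b_0\one$.
\end{proof}

\section{General digraphs}

Bj\"orner and Lov\'asz \cite{BL} expected reachability to be hard in general, and
\cite{HKT} conjectures that reachability and recurrence are \coNP-hard. We first
prove this, and then give a tractable special case. Call a digraph \emph{almost
undirected} if it is obtained from a connected undirected graph by adding one
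directed edge.

\begin{thm}\label{t:hard}
On arbitrary digraphs, deciding reachability and deciding recurrence are
\coNP-complete. They remain \coNP-complete, and the halting problem is
\NP-complete, on simple planar almost undirected digraphs with fewer chips than
edges.
\end{thm}

\begin{proof}
Reachability is in \coNP{} on all digraphs \cite{HKT}. So is recurrence, since $x$
is recurrent if and only if $x+L\one_v\leadsto x$ for one of the vertices $v$ that
can fire. Halting is in \NP{} by Lemma \ref{l:halt}.

The idea of the reduction is to join two vertices by many paths. A path of length
$q$ records the difference of their firing numbers modulo $q$, and it can store one
extra chip for exactly one residue. The game stops if enough paths can store their
extra chip at the same time.

\emph{The congruences.} Let $H$ be a graph on $\{1,\dots,m\}$ with all degrees
between $1$ and $3$, and let $1\le k\le m$. It is \NP-complete to decide whether $H$
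has an independent set of size $k$ \cite{GJS}. Assign the first $|E(H)|$ primes
$\pi_e$ to the edges $e$ of $H$, and put $q_i=\prod_{e\ni i}\pi_e$. Then $q_i\ge2$
and $q_i=O((m\log m)^3)$. Define $0\le a_i<q_i$ by requiring, for each edge
$e\ni i$, that $a_i\equiv0\pmod{\pi_e}$ if $i$ is the smaller end of $e$, and
$a_i\equiv1\pmod{\pi_e}$ otherwise. By the Chinese remainder theorem, a subfamily
of the congruences
\begin{equation}\label{e:cong}
t\equiv a_i\pmod{q_i}\qquad(i=1,\dots,m)
\end{equation}
has a common solution if and only if its index set is independent in $H$. Let $Z$
be the number of indices with $a_i\ne0$. We may assume that $m-Z<k$, since otherwise
$t=0$ already shows that the answer is yes.

\emph{The digraph.} Join two vertices $s,s'$ by $m$ internally disjoint undirected
paths
\[
s=v_{i,0},\ v_{i,1},\ \dots,\ v_{i,q_i}=s'\qquad(i=1,\dots,m),
\]
and add one directed edge from $s'$ to $s$. This digraph is simple, planar, almost
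undirected and of polynomial size. We have $d^+(s)=m$ and $d^+(s')=m+1$, and the
inner vertices have out-degree $2$.

Put one chip on every inner vertex, except that $v_{i,a_i}$ is left empty when
$a_i\ne0$. Put $x(s')=m$ and $x(s)=k+Z-1\ge m$. Then $s$ is the only vertex that
can fire. For $u\in\Z^V$ define the \emph{deficit}
\[
\omega_u=d^+-1-x-Lu .
\]
A vertex is inactive at $u$ if and only if its deficit is nonnegative. The total
deficit does not depend on $u$, and it equals $Z+(m-k-Z)=m-k$. In particular, there
are fewer chips than edges.

\smallskip
\emph{Claim 1. The distribution $x$ is terminating if and only if some $t$
satisfies at least $k$ of the congruences \eqref{e:cong}.}

Fix $i$, and write $q=q_i$ and $u_j=u(v_{i,j})$. We have
\[
\sum_{j=1}^{q-1}j\,(2u_j-u_{j-1}-u_{j+1})=u_q-u_0+q(u_{q-1}-u_q).
\]
With $t=u(s)-u(s')$, this gives
\[
\sum_{j=1}^{q-1}j\,\omega_u(v_{i,j})\equiv a_i-t\pmod{q}.
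\]
Suppose that no vertex is active at $u$, so that $\omega_u\ge\zero$. Every path
whose congruence fails for $t$ then has an inner vertex of positive deficit. Hence
at most $m-k$ congruences fail.

Conversely, let $t$ satisfy at least $k$ congruences. Write
$a_i-t=\lambda_iq_i+c_i$ with integers $\lambda_i$ and $0\le c_i<q_i$. Define
\[
u(v_{i,j})=\lambda_ij+\max(j-a_i,0)-\max(j-c_i,0)\qquad(0\le j\le q_i).
\]
This is consistent, as every path gives $u(s)=0$ and $u(s')=-t$. The deficit of an
inner vertex $v_{i,j}$ is now $1$ if $j=c_i$, and $0$ otherwise. At least $k$ of the
$c_i$ are zero, so the inner deficits add up to at most $m-k$. Since
$L\one=\one_s-\one_{s'}$, we can add a constant to $u$ so that $\omega_u(s')=0$,
without changing the inner deficits. Then $\omega_u(s)\ge0$, and no vertex is
active. The claim follows from Lemma \ref{l:halt}.

\smallskip
\emph{Claim 2. The distribution $x$ is recurrent if and only if it is not
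terminating.}

A recurrent distribution is clearly not terminating. Suppose that $x$ is not
recurrent. Let $U=\Gamma(\zero,p)$ and $h=p-U$. Then $h\ge\zero$, and $h\ne\zero$
by Proposition \ref{p:known}. Vertices with $h(v)>0$ are inactive at $U$. If
$h(v)=0$, then $(x+LU)(v)=(x-Lh)(v)\le x(v)$, so $v$ is inactive unless $v=s$. To
prove that $x$ is terminating, it is therefore enough to show that $h(s)>0$.

Suppose that $h(s)=0$, and let $M\not\ni s$ be the set where $h$ is largest. Every
$v\in M$ is inactive at $U$, which means that
\begin{equation}\label{e:burn}
\bigl(d^+(v)-d^-(v)\bigr)h(v)+\sum_wd(w,v)\bigl(h(v)-h(w)\bigr)\le\omega_{\zero}(v).
\end{equation}
For $v=s'$ the left side would be positive and the right side zero. So $M$ consists
of inner vertices. Sum \eqref{e:burn} over a maximal run of consecutive vertices of
$M$ on one path. The two edges entering the run make the left side at least $2$. The
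right side is at most $1$, as the path has at most one empty inner vertex. This
contradiction proves the claim.

\smallskip
Every non-empty legal game from $x$ begins with $s$. So $x$ is recurrent if and only
if $x+L\one_s\leadsto x$. By the two claims, this holds if and only if $x$ is not
terminating, that is, if and only if $H$ has no independent set of size $k$.
\end{proof}

\begin{remark}
The closest earlier reduction is that of \cite{BDJO}, which also encodes residue
classes. It uses them in a directed ring, to treat the liveness of Petri nets and
the halting problem. The argument for Claim 2 is a variant of the one behind Dhar's
burning test \cite{D}.
\end{remark}

\subsection{Digraphs with a partly small period vector}

A large period does not by itself make reachability hard. It is enough for $p$ to be
small on a set that breaks the digraph into small pieces.

\begin{thm}\label{t:fpt}
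Suppose we are given $S\subseteq V$ such that every strongly connected component of
$G-S$ has at most $k$ vertices. Then $x\leadsto y$ can be decided in time
$C_k\,(1+p(S))\,N^{O(1)}$, where $C_k$ depends only on $k$.
\end{thm}

The choice $S=V$ gives the known polynomial cases from Section \ref{s:known}. The
choice $S=\emptyset$ shows that reachability is fixed-parameter tractable in the
number of vertices.

\begin{proof}
Compute $f$ as in Proposition \ref{p:known}, and answer no if it does not exist. Put
$A=\max(f-p,\zero)$ and $U=\Gamma(\zero,f)$. We claim that $U=f$ if and only if
$\Gamma(A,f)=f$. One direction is the monotonicity of $\Gamma$. For the other,
suppose that $U\ne f$, and take the largest integer $c\ge0$ with $U+cp\not\ge f$.
Then $U+cp$ is $f$-blocking and at least $A$. So it lies above $\Gamma(A,f)$, and
$\Gamma(A,f)\ne f$.

We play the $(A,f)$-game in phases. In a phase we go through the components of $G-S$
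in topological order, and play in each component $C$ as long as possible. By Lemma
\ref{l:least}, this takes the current vector $u$ to the least $Y$ with the following
properties: $u\le Y\le f$, $Y=u$ outside $C$, and each $v\in C$ is inactive at $Y$
or has $Y(v)=f(v)$. Once we choose the vertices of the second kind, these conditions
are linear. So $Y$ is found by minimizing $Y(C)$ in at most $2^k$ integer programs
with at most $k$ variables. Lenstra's algorithm \cite{Len} solves each of them in
time a function of $k$ times a polynomial.

After this, no vertex outside $S$ can move. If a vertex of $S$ can, we fire it once
and start a new phase. Otherwise the game is over. As $f-A\le p$, there are at most
$1+p(S)$ phases.
\end{proof}

\section{Open questions and related problems}\label{s:open}

We have not found a proof of Corollary \ref{c:poly} that avoids (FP). Any such proof
would also have to solve simple stochastic games, as we now show.

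A \emph{simple stochastic game} has positions $1,\dots,m$ and two sinks $\bot,\top$.
Each position $i$ has two successors and one of the types max, min and average. For a
vector $a$ on the positions and sinks, $M_i(a)$ denotes accordingly the maximum,
minimum or mean of $a$ over the two successors. The game is \emph{stopping} if,
however one successor is selected at each max and min position, every position has a
path to a sink. There is then a unique vector $\nu$ with $\nu(\bot)=0$,
$\nu(\top)=1$ and $\nu(i)=M_i(\nu)$ for all $i$, and it satisfies $0\le\nu\le1$. The
\emph{value problem} asks whether $\nu(1)>1/2$. The problem for arbitrary games
reduces to the stopping case. These facts are due to Condon \cite{C}.

\begin{prop}
The value problem for simple stochastic games reduces in polynomial time to the
complement of the halting problem on undirected multigraphs.
\end{prop}

\begin{proof}
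Take a stopping game. If we select successors that attain the maxima and minima in
$\nu$, then $\nu$ solves a nonsingular integer system whose rows have absolute sum
at most $4$. By Cramer's rule, $\nu(1)>1/2$ implies $\nu(1)\ge1/2+4^{-m}/2$. Put
$R=2^{3m+3}$ and $K=100(m+1)R$.

The multigraph has \emph{main} vertices $0,1,\dots,m$, and each of them owns two
\emph{test} vertices. For $u\in\Z^V$, let $\bar u$ agree with $u$ on the positions,
and put $\bar u(\bot)=u(0)+R$ and $\bar u(\top)=u(0)+2R$. Each test $t$ gets an
affine form $\lambda_t$. If the owner is a position $i$, write $j,k$ for its
successors.
\begin{itemize}
\item For a max or min position, the two forms are $2\bar u(j)-2u(i)-2$ and
$2\bar u(k)-2u(i)-2$.
\item For an average position, both are $\bar u(j)+\bar u(k)-2u(i)-2$.
\item For the owner $i=0$, both are $2u(1)-2u(0)-3R-1$.
\end{itemize}
Let $\theta_i=2$ for min positions and $\theta_i=1$ for the other main vertices. Call
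$i$ \emph{pushed} if at least $\theta_i$ of its forms are nonnegative. So a position
is pushed if and only if $M_i(\bar u)\ge u(i)+1$, and $0$ is pushed if and only if
$u(1)-u(0)>3R/2$.

Each form can be written as $\lambda_t(u)=u(j')+u(k')-2u(i)+c_t$, with main vertices
$j',k'$ and $|c_t|\le4R$. Join $t$ to its owner $i$ by $K$ edges, and add one edge
$tj'$ and one edge $tk'$. The multigraph is connected because the game is stopping.
Put
\[
x(t)=K+2+c_t,\qquad x(i)=d^+(i)-(\theta_i-\tfrac12)K .
\]
These numbers are nonnegative integers.

Let $0\le u\le2R+1$, and let $\varepsilon_t(u)$ be $1$ if $\lambda_t(u)\ge0$ and $0$
otherwise. At a test $t$ of $i$, the vector $x+Lu-d^+$ equals
$\lambda_t(u)-(K+2)(u(t)-u(i))$, where $|\lambda_t(u)|<K$. At a main vertex $i$ it
equals $K\bigl(\sum_{t\text{ of }i}(u(t)-u(i))-\theta_i+\frac12\bigr)$, up to an
error of at most $4(m+1)(2R+1)<K/2$. Hence
\begin{equation}\label{e:gate}
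\begin{aligned}
t\text{ is inactive}&\iff u(t)-u(i)\ge\varepsilon_t(u),\\
i\text{ is active}&\iff\textstyle\sum_{t\text{ of }i}(u(t)-u(i))\ge\theta_i .
\end{aligned}
\end{equation}

Let $Y(0)=0$, let $Y(i)=\lceil R(1+\nu(i))\rceil$ for positions, and let
$Y(t)=Y(i)+\varepsilon_t(Y)$ for each test $t$ of a main vertex $i$. By
\eqref{e:gate}, the active vertices at $Y$ are exactly the pushed main vertices. No
position is pushed, since $M_i(\bar Y)<R(1+\nu(i))+1\le Y(i)+1$. If $\nu(1)\le1/2$,
then $0$ is not pushed either, and $x$ is terminating.

Now let $\nu(1)>1/2$. Play from $x$ as long as possible without firing $0$. By Lemma
\ref{l:least}, this ends at some $U\le Y$. All tests are inactive at $U$, so by
\eqref{e:gate} every pushed vertex is active. Hence no position is pushed.

The error $e=R(1+\nu)-\bar U$ vanishes at the sinks. At each max position select a
successor maximizing $\nu$, and at each min position one minimizing $\bar U$. Since
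$i$ is not pushed, $e(i)\le1+e(j)$ for the selected successor $j$, and
$e(i)\le1+(e(j)+e(k))/2$ at an average position. So $\eta=2+\max e-e\ge2$ at most
doubles along a selected edge or an edge leaving an average position. A path of at
most $m$ such edges leads from a maximizer of $e$ to a sink, and so
$\max e<2^{m+1}$.

It follows that $U(i)\ge1$ at all positions, and that
$U(1)\ge3R/2+2^{m+2}-2^{m+1}>3R/2$. So both forms of $0$ are nonnegative, and $0$ is
active. By \eqref{e:gate}, every test has fired as well. After we fire $0$, every
vertex has fired. Since $p=\one$, Lemma \ref{l:halt} shows that $x$ is not
terminating.
\end{proof}

The reachability algorithm of \cite{HKT} is strongly polynomial. This is not true of
the algorithm in Corollary \ref{c:poly}, whose number of steps depends on the lengths
of the numbers.

\begin{prob}
Can the outcome of a bounded game on an Eulerian digraph be computed in strongly
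polynomial time?
\end{prob}

The digraphs in the proof of Theorem \ref{t:hard} have two vertices of large degree.

\begin{prob}
Is reachability \coNP-complete on almost undirected digraphs of bounded degree?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BDJO} E. Best, R. Devillers, P. Jan\v car and M. O\v s\v t\'adal,
\emph{Complexity of liveness in ring Petri nets and of halting in chip-firing on
simple digraphs}, arXiv:2610.23523, 2026.

\bibitem{BL} A. Bj\"orner and L. Lov\'asz, \emph{Chip-firing games on directed
graphs}, J. Algebraic Combin. 1 (1992), 305--328.

\bibitem{BLS} A. Bj\"orner, L. Lov\'asz and P. W. Shor, \emph{Chip-firing games on
graphs}, European J. Combin. 12 (1991), 283--291.

\bibitem{C} A. Condon, \emph{The complexity of stochastic games}, Inform. and
Comput. 96 (1992), 203--224.

\bibitem{D} D. Dhar, \emph{Self-organized critical state of sandpile automaton
models}, Phys. Rev. Lett. 64 (1990), 1613--1616.

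\bibitem{FK} C. Fan and J. Kim, \emph{Polynomial-time fixed-point computation in
every fixed $\ell_p$ norm}, arXiv:2612.20066, 2026.

\bibitem{FL} M. Farrell and L. Levine, \emph{CoEulerian graphs}, Proc. Amer. Math.
Soc. 144 (2016), 2847--2860.

\bibitem{FLP} A. Fey, L. Levine and Y. Peres, \emph{Growth rates and explosions in
sandpiles}, J. Stat. Phys. 138 (2010), 143--159.

\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, \emph{Some simplified
NP-complete graph problems}, Theoret. Comput. Sci. 1 (1976), 237--267.

\bibitem{HM} M. Hajiaghayi and D. Mittal, \emph{Explicit polynomial bounds for
linear programming and maximum-norm fixed points}, preprint hexagon:2612.00833,
2026.

\bibitem{HKT} B. Hujter, V. Kiss and L. T\'othm\'er\'esz, \emph{On the complexity
of the chip-firing reachability problem}, Proc. Amer. Math. Soc. 145 (2017),
3343--3356.

\bibitem{Len} H. W. Lenstra, Jr., \emph{Integer programming with a fixed number of
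variables}, Math. Oper. Res. 8 (1983), 538--548.

\bibitem{O1} OpenAI, \emph{Deterministic quasipolynomial-time mean-payoff games},
preprint, 25 September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Turn-based stochastic mean-payoff games in deterministic
quasipolynomial time}, preprint, 5 October 2026, github.com/openai/math.

\bibitem{SF} A. Soleymani and G. Farina, \emph{A quasipolynomial algorithm for
$\ell_\infty$ contractions}, arXiv:2610.30122, 2026.

\bibitem{T} L. T\'othm\'er\'esz, \emph{Rotor-routing reachability is easy,
chip-firing reachability is hard}, European J. Combin. 101 (2022), 103466;
arXiv:2102.11970.

\end{thebibliography}

\end{document}
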